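# A direct proof of positivity for the $A_r$ T-system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Kedem proved that the solutions of the $A_r$ T-system are partition functions of non-intersecting paths, and hence positive Laurent polynomials in the initial data. We give a short proof, valid for arbitrary stepped initial surfaces. We write down the solution as a leading principal minor of a product of elementary matrices, and check the recurrence with one $2\times2$ determinant. No mutations are used. We then read off the original path model from the same formula.

## 1. Introduction

The $A_r$ T-system is
$$
T_{\alpha,j,k+1}T_{\alpha,j,k-1}=T_{\alpha,j+1,k}T_{\alpha,j-1,k}+T_{\alpha+1,j,k}T_{\alpha-1,j,k}
\qquad(1\le\alpha\le r,\ \ j,k\in\mathbb Z), \tag{1}
$$
with $T_{0,j,k}=T_{r+1,j,k}=1$. A *Motzkin path* is a sequence $M=(m_1,\dots,m_r)$ of integers with $|m_{\alpha+1}-m_\alpha|\le1$. It defines the initial data
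$$
\mathbf x_M=\{T_{\alpha,j,m_\alpha},\ T_{\alpha,j,m_\alpha+1} : 1\le\alpha\le r,\ j\in\mathbb Z\}.
$$
The main theorem of Di Francesco and Kedem [1, Theorems 5.7, 6.8, 6.10] says that every $T_{\alpha,j,k}$ is a Laurent polynomial in $\mathbf x_M$ with non-negative integer coefficients. It also expresses the solution as a partition function of strongly non-intersecting paths on a graph $\Gamma_M$.

### Known proofs

- The proof in [1] uses conserved quantities, a hard-particle model, rearrangements of operator continued fractions, and two sign-reversing involutions.
- Di Francesco [2] extended positivity to all stepped surfaces, using planar networks built from $2\times2$ matrices. He starts from the flat solution of [1], transports a formula for $T_{1,j,k}$ by mutations, and reaches $\alpha>1$ by a Wronskian and the Lindström–Gessel–Viennot lemma. The method is developed in [3, 4], where the solution becomes a principal minor attached to the shadow of a point on the surface.
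- Speyer [5] had earlier solved (1) without boundary conditions in terms of perfect matchings, and showed in addition that all coefficients are $1$. He constructs a graph for each point and surface, and argues by urban renewal or by graphical condensation.
- Special surfaces are treated in [6] (the case $r=1$) and [7] (all rows are translates of one staircase).
- Positivity, without a path formula, also follows from the much deeper theorems for general cluster algebras [8, 9].

### What is new

The contribution of this paper is the proof. We order the edges of the initial surface once and for all, and attach a matrix of determinant $1$ to each edge. A leading principal minor of a segment of the product then depends on only one light-cone coordinate at each end of the segment. This lets us express all six terms of (1) through a single matrix, and (1) becomes the Desnanot–Jacobi identity.

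The surface is never changed, so there is no induction over mutations and no special surface to solve first. No shadow, triangulation or dual graph is constructed. One formula covers every $\alpha$ and both sides of the surface.

Sections 2 and 3 contain the complete proof of positivity and of a non-intersecting path formula. They use only the Cauchy–Binet formula and the Desnanot–Jacobi identity. Section 4 is not needed for positivity. It translates the formula into the particular path model of [1].

Our matrices are a variant of those in [2, 6]. Applying Jacobi's identity to principal minors under left and right multiplication is the classical way to solve Toda equations [10]; see also [11, Theorem 1.17] and [12, §5.4]. For the Q-system, a relation between $\Gamma_M$ and planar networks appears in [14].

## 2. The formula

A *surface* is a function $h:\{1,\dots,r\}\times\mathbb Z\to\mathbb Z$ whose values at adjacent lattice points differ by exactly $1$. We assume that $h$ is bounded; the remark at the end of Section 3 removes this assumption. We call $\alpha$ the *row*, $j$ the *column*, and $h(\alpha,j)$ the *height*.

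The system (1) splits into two independent systems according to the parity of $\alpha+j+k$. The points $(\alpha,j,h(\alpha,j))$ lie in one parity class, and we work in that class. The *initial data* are independent variables
$$
x_{\alpha,j}=T_{\alpha,j,h(\alpha,j)}.
$$
This includes the seeds $\mathbf x_M$. For each parity class, let $h(\alpha,j)$ be the element of $\{m_\alpha,m_\alpha+1\}$ of the required parity. Adjacent values differ by an odd number of absolute value at most $2$, so $h$ is a surface.

Put $p=k-j$ and $q=k+j$, and write $T_\alpha(p,q)=T_{\alpha,j,k}$. Then (1) reads
$$
\det\begin{pmatrix}T_\alpha(p-1,q-1)&T_\alpha(p-1,q+1)\\ T_\alpha(p+1,q-1)&T_\alpha(p+1,q+1)\end{pmatrix}
=T_{\alpha-1}(p,q)\,T_{\alpha+1}(p,q). \tag{2}
$$

**The sweep.** Place one marker in each row, all in column $j$, and move them to column $j+1$ one at a time. A move is a *descent* or an *ascent* according as the height of the marker falls or rises. Use the following order, breaking ties arbitrarily:

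> first the descents, from highest to lowest; then the ascents, from lowest to highest.

Doing this for every $j\in\mathbb Z$ gives a sequence of states indexed by $n\in\mathbb Z$. Move $n$ leads from state $n-1$ to state $n$. If marker $\alpha$ is in column $j$ in state $n$, put
$$
p_\alpha(n)=h(\alpha,j)-j,\qquad q_\alpha(n)=h(\alpha,j)+j,\qquad x_\alpha(n)=x_{\alpha,j}.
$$
Also put $x_0(n)=x_{r+1}(n)=1$.

A descent in row $\alpha$ lowers $p_\alpha$ by $2$, and an ascent raises $q_\alpha$ by $2$. A move changes no other $p_\beta$ or $q_\beta$. Since $h$ is bounded, each of $p_\alpha$ and $q_\alpha$ takes all values of its parity. So every point of our parity class has coordinates $(p_\alpha(\ell),q_\alpha(n))$ for some $\ell,n$.

**The matrices.** Suppose move $n$ is in row $\alpha$. Let $E_n$ be the $(r+1)\times(r+1)$ identity matrix with the block in rows and columns $\alpha,\alpha+1$ replaced by
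$$
\begin{aligned}
&\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},&\lambda&=\frac{x_\alpha(n-1)}{x_\alpha(n)},&&\text{for a descent,}\\[4pt]
&\begin{pmatrix}1&0\\c&1\end{pmatrix},&c&=\frac{x_{\alpha-1}(n)\,x_{\alpha+1}(n)}{x_\alpha(n-1)\,x_\alpha(n)},&&\text{for an ascent.}
\end{aligned}\tag{3}
$$
Put $G_{\ell,n}=E_{\ell+1}\cdots E_n$ for $\ell\le n$, and $G_{\ell,n}=G_{n,\ell}^{-1}$ for $\ell>n$. For all $\ell,n$ we have
$$
G_{\ell-1,n}=E_\ell\, G_{\ell,n},\qquad G_{\ell,n}=G_{\ell,n-1}E_n,\qquad \det G_{\ell,n}=1 .
$$
Let $\Delta_\alpha$ denote the leading principal $\alpha\times\alpha$ minor, with $\Delta_0=1$.

**The network.** Let $\mathcal N$ be the planar directed graph with vertices $(n,i)$, for $n\in\mathbb Z$ and $1\le i\le r+1$. It has an edge $(n-1,i)\to(n,i')$ of weight $(E_n)_{i,i'}$ whenever this entry is non-zero. The weight of a family of paths is the product of its edge weights, which is a Laurent monomial in the initial data.

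**Theorem 1.** *For all $1\le\alpha\le r$ and $\ell,n\in\mathbb Z$,*
$$
T_\alpha\big(p_\alpha(\ell),\,q_\alpha(n)\big)=x_\alpha(n)\,\Delta_\alpha(G_{\ell,n}). \tag{4}
$$
*For $\ell\le n$, the minor is the total weight of the families of $\alpha$ vertex-disjoint paths in $\mathcal N$ from $(\ell,1),\dots,(\ell,\alpha)$ to $(n,1),\dots,(n,\alpha)$. For $\ell>n$, the same holds in the network of the product $E_\ell^*E_{\ell-1}^*\cdots E_{n+1}^*$, where $E^*$ is $E$ with its diagonal entries inverted.*

*In particular, every $T_{\alpha,j,k}$ is a Laurent polynomial in the initial data with non-negative integer coefficients.*

For example, let $r=1$ and take three consecutive columns with heights $1,0,1$ and values $u,v,w$. Then (4) gives the expected value
$$
w\left[\begin{pmatrix}u/v&1\\0&v/u\end{pmatrix}\begin{pmatrix}1&0\\1/(vw)&1\end{pmatrix}\right]_{1,1}=\frac{uw+1}{v}.
$$

## 3. The proof

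The order of the sweep was chosen to give the following property.

**Lemma.** *Let $\alpha$ and $\beta$ be adjacent rows. When $p_\alpha$ changes from $p+1$ to $p-1$, we have $p_\beta=p$. When $q_\alpha$ changes from $q-1$ to $q+1$, we have $q_\beta=q$.*

*Proof.* Let marker $\alpha$ move from column $j$ to column $j+1$.

Suppose it descends from height $k+1$ to $k$, so that $p=k-j$. If $h(\beta,j)=k+2$, then $h(\beta,j+1)=k+1$. This is a higher descent, already made, so $p_\beta=(k+1)-(j+1)=p$. Otherwise $h(\beta,j)=k$. Then marker $\beta$ has not yet moved, so $p_\beta=k-j=p$.

Suppose it ascends from height $k$ to $k+1$, so that $q=k+j+1$. If $h(\beta,j)=k-1$, then $h(\beta,j+1)=k$. This is a lower ascent, already made, so $q_\beta=q$. Otherwise $h(\beta,j)=k+1$. Then row $\beta$ has either a higher ascent, not yet made, or a descent, which does not change $q_\beta$. Again $q_\beta=q$. ∎

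*Proof of Theorem 1.* Let $F_\alpha(\ell,n)=x_\alpha(n)\Delta_\alpha(G_{\ell,n})$. Note that $F_0=F_{r+1}=1$.

**Step 1: $F_\alpha(\ell,n)$ depends only on $p_\alpha(\ell)$ and $q_\alpha(n)$.**

Unless move $\ell$ is a descent in row $\alpha$, the first $\alpha$ rows of $E_\ell$ have the form $(K\ \ 0)$ with $\det K=1$. Hence $F_\alpha(\ell-1,n)=F_\alpha(\ell,n)$.

Unless move $n$ is an ascent in row $\alpha$, the first $\alpha$ columns of $E_n$ have the form $\binom K0$ with $\det K=x_\alpha(n-1)/x_\alpha(n)$. Hence $F_\alpha(\ell,n)=F_\alpha(\ell,n-1)$.

We may therefore use (4) to *define* an array $T$. Taking $\ell=n$ shows that it has the prescribed initial values.

**Step 2: this array satisfies (2).**

Let move $\ell$ be the descent taking $p_\alpha$ from $p+1$ to $p-1$, with parameter $\lambda$. Let move $n$ be the ascent taking $q_\alpha$ from $q-1$ to $q+1$, with parameter $c$. Put $g=G_{\ell,n-1}$.

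Let $S$ be the $2\times2$ matrix of minors of $g$ with rows $\{1,\dots,\alpha-1,a\}$ and columns $\{1,\dots,\alpha-1,b\}$, where $a,b\in\{\alpha,\alpha+1\}$. The Desnanot–Jacobi identity states that
$$
\det S=\Delta_{\alpha-1}(g)\,\Delta_{\alpha+1}(g).
$$
Left multiplication by $E_\ell$ replaces row $\alpha$ by $\lambda\cdot(\text{row }\alpha)+(\text{row }\alpha+1)$. Right multiplication by $E_n$ adds $c\cdot(\text{column }\alpha+1)$ to column $\alpha$. Earlier rows and columns, respectively, are unchanged. Therefore
$$
\begin{pmatrix}\Delta_\alpha(g)&\Delta_\alpha(gE_n)\\ \Delta_\alpha(E_\ell g)&\Delta_\alpha(E_\ell gE_n)\end{pmatrix}
=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}S\begin{pmatrix}1&1\\0&c\end{pmatrix}.
$$
Multiplying the two columns by $x_\alpha(n-1)$ and $x_\alpha(n)$ gives the matrix in (2). Its determinant is thus
$$
x_\alpha(n-1)\,x_\alpha(n)\,c\,\Delta_{\alpha-1}(g)\,\Delta_{\alpha+1}(g)=F_{\alpha-1}(\ell,n-1)\,F_{\alpha+1}(\ell,n-1).
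$$
By the Lemma, the right side is $T_{\alpha-1}(p,q)\,T_{\alpha+1}(p,q)$.

**Step 3: paths and positivity.**

The only non-zero off-diagonal entry of $E_n$ is adjacent to the diagonal. So in any minor of $E_n$, only the order-preserving matching of rows to columns can contribute. For $\ell\le n$, the Cauchy–Binet expansion of $\Delta_\alpha(E_{\ell+1}\cdots E_n)$ is therefore exactly the stated sum over vertex-disjoint paths.

For $\ell>n$, put $J=\operatorname{diag}(1,-1,1,\dots)$. Then $JE^{-1}J=E^*$ for each matrix in (3). Conjugation by $J$ preserves principal minors, so the same argument applies.

In both cases the sum is non-zero, because it includes the family of horizontal paths.

**Step 4: uniqueness.**

If $k>h(\alpha,j)$, then (1) expresses $T_{\alpha,j,k}T_{\alpha,j,k-2}$ through boundary values and values at height $k-1$ on or above the surface. Our array has no zero entries and $h$ is bounded. By induction on $k$, it therefore agrees above the surface with any solution that has the same initial data. Below the surface, use induction on $-k$. ∎

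**Remark.** A value computed by finitely many applications of (1) involves only finitely many columns of the surface. If $h$ is unbounded, we can make it bounded by continuing it with period $2$ on each side of those columns. Such a computation also involves only finitely many rows. So, taking $r$ large, we also obtain positivity for the octahedron recurrence without boundary conditions.

## 4. The path model on $\Gamma_M$

We now show that, for the seed $\mathbf x_M$, the network $\mathcal N$ is the path model of [1].

### The model

Call an index $\beta\in\{2,\dots,r\}$ *rising*, *flat* or *falling* according as $m_\beta-m_{\beta-1}$ is $1$, $0$ or $-1$. Call $1$ and $r+1$ rising.

The graph $\Gamma_M$ has vertices $P_\beta,Q_\beta$ for $1\le\beta\le r+1$, and its root is $P_1$. Put $R_\beta=Q_\beta$ if $\beta$ is rising, and $R_\beta=P_\beta$ otherwise. Edge number $2\beta-1$ joins $P_\beta$ to $Q_\beta$, and edge number $2\alpha$ joins $R_\alpha$ to $P_{\alpha+1}$. These $2r+1$ edges form a tree. There is also a directed *long edge* $P_{\gamma+1}\to R_\alpha$ whenever $\alpha<\gamma$ and $\alpha+1,\dots,\gamma$ are all falling.

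Let $d_\alpha$ be the number of falling indices $\le\alpha$. With $j=t-d_\alpha$ and $m=m_\alpha$, put
$$
\lambda_\alpha(t)=\frac{T_{\alpha,j,m+1}}{T_{\alpha,j+1,m}},\qquad
c_\alpha(t)=\frac{N_{\alpha-1}N_{\alpha+1}}{T_{\alpha,j,m}\,T_{\alpha,j+1,m+1}},\qquad
N_\beta=\begin{cases}T_{\beta,j,m+1}&\text{if } m_\beta>m,\\ T_{\beta,j+1,m}&\text{otherwise.}\end{cases}
$$
Here $N_0=N_{r+1}=\lambda_0=\lambda_{r+1}=1$. Define
$$
y_{2\beta-1}(t)=\begin{cases}\lambda_\beta(t)/\lambda_{\beta-1}(t)&\text{if }\beta\text{ is rising},\\ \lambda_\beta(t-1)/\lambda_{\beta-1}(t)&\text{otherwise,}\end{cases}
\qquad
y_{2\alpha}(t)=c_\alpha(t)\,\frac{\lambda_{\alpha+1}(t)^{[\alpha+1\text{ not rising}]}}{\lambda_{\alpha-1}(t)^{[\alpha\text{ falling}]}},
$$
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. These are Laurent monomials in $\mathbf x_M$.

A step along the tree takes one unit of time. A step away from the root has weight $1$. A step towards the root along edge $\nu$, starting at time $t$, has weight $y_\nu(t)$. A long step $P_{\gamma+1}\to R_\alpha$ starting at time $t$ ends at time $t+1-(\gamma-\alpha)$ and has weight
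$$
\prod_{\beta=\alpha}^{\gamma}y_{2\beta}(t_\beta)\Big/\prod_{\beta=\alpha+1}^{\gamma}y_{2\beta-1}(t_\beta),\qquad t_\beta=t-\gamma+\beta. \tag{5}
$$

Draw a path in the plane by plotting time against tree distance from the root. For non-rising $\beta$, draw the excursion $P_\beta\to Q_\beta\to P_\beta$ as one horizontal step of length $2$. Two steps are *too close* if they are obtained from two crossing steps by exchanging their endpoints. A family of paths is *strongly non-intersecting* if no two of its paths share a vertex, cross, or contain steps that are too close ([1, §6], [14, §5.4.2]).

**Theorem 2** (Di Francesco–Kedem). *Let $k\ge\alpha-1$, and put $k_i=k+2i-\alpha-1$ for $1\le i\le\alpha$. Then*
$$
T_{\alpha,j,m_1+k}\Big/\prod_{i=1}^{\alpha}T_{1,j+k_i,m_1}
$$
*is the total weight of the strongly non-intersecting families of $\alpha$ paths on $\Gamma_M$ in which path $i$ goes from the root at time $j-k_i$ to the root at time $j+k_i$.*

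The condition $k\ge\alpha-1$ says that no path ends before it starts. It is implicit in [1] and explicit in the Q-system version [13, Theorem 7.10]. Theorem 1 has no such restriction.

Up to a constant shift of $t$ in each $y_\nu$, our weights are those of [1, Corollary 6.7]. The shifts printed there need correction: for example, they give $y_1(t)=\lambda_1(t-1)$, whereas the rest of [1] uses $y_1(t)=\lambda_1(t)$. Ours agree exactly with the weights in [1] for $M=0$ and for the three $A_2$ seeds in its Appendix B.

### Proof of Theorem 2

Work in the parity class with $h(1,j+k_1)=m_1$.

**Paths.** Give the move of marker $\beta$ out of column $j'$ the time $t=j'+d_\beta$. Call it $U_\beta(t)$ if it is a descent, and $L_\beta(t)$ if it is an ascent. Its parameter in (3) is then $\lambda_\beta(t)$ or $c_\beta(t)$, respectively.

Call $\mathbb Z\times\{\beta\}\subset\mathcal N$ *wire* $\beta$. The move $U_\beta$ provides an edge from wire $\beta$ to wire $\beta+1$, and $L_\beta$ provides one in the opposite direction. A path that stays on wire $\beta$ picks up a factor $\lambda_\beta(t)$ at $U_\beta(t)$ and a factor $\lambda_{\beta-1}(t)^{-1}$ at $U_{\beta-1}(t)$.

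In each column, rows $\beta-1$ and $\beta$ make moves of opposite types if $\beta$ is flat, and of the same type otherwise. By the sweep rule, the moves touching wire $\beta$ occur in the following periodic order. For $\beta=1$ and $\beta=r+1$, omit the moves that do not exist.
$$
\begin{array}{ll}
\text{rising:}&[P_\beta,t]\ \ L_{\beta-1}(t)\ \ L_\beta(t)\ \ [Q_\beta,t+1]\ \ U_\beta(t+1)\ \ U_{\beta-1}(t+1)\ \ [P_\beta,t+2]\\[3pt]
\text{flat:}&[P_\beta,t]\ \ U_\beta(t)\ \ L_{\beta-1}(t)\ \ U_{\beta-1}(t+1)\ \ L_\beta(t+1)\ \ [P_\beta,t+2]\\[3pt]
\text{falling:}&[P_\beta,t]\ \ U_\beta(t)\ \ L_\beta(t+1)\ \ \ast\ \ L_{\beta-1}(t)\ \ U_{\beta-1}(t+1)\ \ [P_\beta,t+2]
\end{array}
$$
We regard the stretch of wire between two consecutive moves as one vertex. The table labels some of these vertices by brackets or by a star.

Cut a path of $\mathcal N$ at the bracketed vertices. The table shows that the possible pieces are as follows.

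- A piece using the edge $U_\beta(t)$ goes from $[R_\beta,t]$ to $[P_{\beta+1},t+1]$, with weight $1$.
- On a rising wire, the horizontal pieces are $[P_\beta,t]\to[Q_\beta,t+1]$, with weight $1$, and $[Q_\beta,t+1]\to[P_\beta,t+2]$, with weight $y_{2\beta-1}(t+1)$.
- On any other wire, the horizontal piece is $[P_\beta,t]\to[P_\beta,t+2]$, with weight $y_{2\beta-1}(t+1)$. This is the excursion to $Q_\beta$.
- A piece using the single edge $L_\beta(t)$ goes from $[P_{\beta+1},t]$ to $[R_\beta,t+1]$, with weight $y_{2\beta}(t)$.
- A piece may use several edges $L_\gamma(t),L_{\gamma-1}(t-1),\dots$, passing through a star on each intermediate wire. This is a long step. Compared with the product of the $y_{2\beta}(t_\beta)$, its weight lacks the factor $\lambda_\beta(t_\beta-1)/\lambda_{\beta-1}(t_\beta)=y_{2\beta-1}(t_\beta)$ for each intermediate wire $\beta$. So its weight is (5).

Thus paths of $\mathcal N$ between vertices $[P_1,t]$ are exactly the root-to-root paths on $\Gamma_M$, with the same weights.

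**Intersections.** Each unlabelled vertex in the table has a forced route either from a bracketed vertex or to one. So two root-to-root paths meet in $\mathcal N$ if and only if they share a bracketed vertex or a star.

In the plane drawing, with coordinates $(t,a)$, upward steps follow the diagonals on which $t-a$ is constant. Every other step, from height $a$ to height $b\le a$, increases $t-a$ by $2$. Two steps $a\to b$ and $a'\to b'$ with $a>a'$ therefore cross exactly when they leave the same diagonal and $a>a'\ge b'>b$.

Let $\beta$ be falling, and let $P_\beta$ have height $e$. The star following $[P_\beta,t]$ is used by exactly those steps $a\to b$ that leave the diagonal of $(t,e)$ and satisfy $a\ge e\ge b$.

If two steps cross as above, then $a\to b$ is long, so the vertex at height $a'$ is a falling $P_\beta$. Both steps use its star. So do the two steps $a\to b'$ and $a'\to b$ obtained by exchanging endpoints.

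Conversely, suppose two steps with distinct starts and distinct ends share a star. Exchanging their parts after the star gives another pair of steps, and one of the two pairs crosses. So the original steps cross or are too close.

Hence a family is vertex-disjoint in $\mathcal N$ if and only if it is strongly non-intersecting on $\Gamma_M$.

**Conclusion.** We have
$$
T_\alpha(p,q)=\det\big(T_1(p+2i-\alpha-1,\ q+2i'-\alpha-1)\big)_{1\le i,i'\le\alpha}.
$$
Indeed, the two sides agree for $\alpha=0,1$, and the right side satisfies (2) by Desnanot–Jacobi. Since no entry of $T$ vanishes, (2) determines $T_{\alpha+1}$ from $T_\alpha$ and $T_{\alpha-1}$.

Take $p=m_1+k-j$ and $q=m_1+k+j$. By Theorem 1 with $\alpha=1$, the $(i,i')$ entry is $T_{1,j+k_{i'},m_1}$ times the total weight of the paths in $\mathcal N$ from $[P_1,j-k_i]$ to $[P_1,j+k_{i'}]$.

The Lindström–Gessel–Viennot lemma [15] states that, in an acyclic graph, the determinant of such path sums is the sum of the weights of the vertex-disjoint families, each multiplied by the sign of its permutation of endpoints. Here the endpoints are nested along the boundary of the planar graph $\mathcal N$, so only the identity permutation occurs. This proves Theorem 2. ∎
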